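\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip\noindent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}

\begin{document}

\title{Cyclic inner functions in $\ell^p$ spaces and sets of finite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singular inner functions that are cyclic for the shift on $\ell^p_A$, $2<p\le\infty$, the space of analytic functions with $p$-summable Taylor coefficients. The Korenblum--Roberts condition, that the singular measure vanishes on Beurling--Carleson sets, is known to be necessary for cyclicity. We show that it is not sufficient, and that no other condition on null sets can replace it: two measures with the same null sets may give one inner function that is cyclic in every $\ell^p_A$ and another that is cyclic in none. We also determine what the Korenblum--Roberts condition does describe. It holds exactly when the inner function is a product of two cyclic inner functions, and it is equivalent to cyclicity for all measures supported on a fixed compact set of almost full length. Finally, cyclicity depends on $p$, and every exponent occurs as the threshold.
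\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
For $1\le p<\infty$, let $\ell^p_A$ be the Banach space of analytic functions $f=\sum_{n\ge0}\widehat f(n)z^n$ in the unit disc $\D$ with
\[
\norm{f}_{\ell^p}:=\Big(\sum_n|\widehat f(n)|^p\Big)^{1/p}<\infty .
\]
By $\ell^\infty_A$ we mean the space of functions with $\widehat f(n)\to0$, normed by $\sup_n|\widehat f(n)|$. For a function $u$ on the unit circle $\T$, the symbol $\norm{u}_{\ell^p}$ refers to its two-sided sequence of Fourier coefficients, whereas $\norm{u}_1,\norm{u}_2,\norm{u}_\infty$ are norms with respect to the Lebesgue measure $m$. Both $m$ and distances along $\T$ are normalized so that $\T$ has length one. The conjugate exponent of $p$ is always called $q$.

A \emph{singular measure} is a finite positive Borel measure $\mu$ on $\T$ which is singular with respect to $m$. Its mass is $\norm\mu$, and its singular inner function is
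\[
S_\mu=e^{-H[\mu]},\qquad H[\mu](z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta).
\]
A closed set $E\subset\T$ is a \emph{Beurling--Carleson set} if $\int_\T\log\dist(\zeta,E)\,dm>-\infty$. Every singular measure splits as $\mu=\mu_P+\mu_C$, where $\mu_P$ lives on countably many Beurling--Carleson sets and $\mu_C$ vanishes on all such sets.

Let $2<p\le\infty$. We write $[f]_p$ for the closure in $\ell^p_A$ of the polynomial multiples of $f$, and call $f$ \emph{cyclic} if $[f]_p=\ell^p_A$. The Hardy space $H^2=\ell^2_A$ embeds continuously in $\ell^p_A$, so by Beurling's theorem a function in $H^2$ generates the same subspace as its inner factor. Since cyclic functions have no zeros, the cyclicity problem for $H^2$ functions is a problem about singular inner functions.

For an inner function $\Theta$, let $K_\Theta=H^2\ominus\Theta H^2$ be its model space. The dual of $\ell^p_A$ is $\ell^q_A\subset H^2$, and the annihilator of $[\Theta]_p$ is $K_\Theta\cap\ell^q_A$. Hence, by the Hahn--Banach theorem,
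\begin{align}
\Theta\text{ is cyclic in }\ell^p_A&\iff K_\Theta\cap\ell^q_A=\{0\},\label{dual1}\\
[\Theta]_p\cap H^2=\Theta H^2&\iff K_\Theta\cap\ell^q_A\text{ is dense in }K_\Theta.\label{dual2}
\end{align}
As in \cite{Lim}, we call the left side of \eqref{dual2} the \emph{permanence property}. For non-constant $\Theta$ it is a strong form of non-cyclicity.

\subsection{Previous work}
Korenblum \cite{Kor} and Roberts \cite{Rob} proved that $S_\mu$ is cyclic in the Bergman spaces if and only if $\mu_P=0$. Limani \cite{Lim} extended this to growth spaces whose majorant $w$ may decay arbitrarily slowly, with sets of finite $w$-entropy in place of Beurling--Carleson sets. In each of these spaces, cyclicity is decided by the null sets of $\mu$.

Much less is known in $\ell^p_A$, whose function theory is surveyed in \cite{CMR}. Anderson, Fern\'andez and Shields \cite{AFS} constructed a cyclic singular inner function in the Bloch space. Dayan and Seco \cite{DS} obtained cyclic singular inner functions in $\ell^p_A$, $p>2$, under a condition on the modulus of smoothness of $\mu$, by working in Besov-type spaces contained in $\ell^p_A$. They also showed that $\mu_P=0$ is necessary. The necessity can be read off from the following result of Limani and Malman \cite{LM}, which builds on work of Dyakonov and Khavinson \cite{DK}. It is the only non-classical result that we use without proof.

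\begin{thmA}
If $\mu=\mu_P$, then the functions in $K_{S_\mu}$ that are $C^\infty$ on $\overline\D$ are dense in $K_{S_\mu}$.
\end{thmA}

To our knowledge it has remained open whether $\mu_P=0$ is sufficient for cyclicity in $\ell^p_A$, whether some other family of exceptional sets gives a theorem of Korenblum--Roberts type, and whether the answer depends on $p$. Limani and Nicolau \cite{LN} showed that the Korenblum--Roberts theorem fails in the Bloch space. Since the Bloch norm is stronger than $\norm{\cdot}_{\ell^\infty}$, this does not provide a non-cyclic function in $\ell^\infty_A$.

\subsection{Main results}
We answer the three questions above. Our first theorem identifies the meaning of the Korenblum--Roberts condition in $\ell^p_A$. No smoothness of the measure is assumed.

\begin{thm}\label{thm:factor}
For a singular measure $\mu$, the following are equivalent.
\begin{enumerate}
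\item[(i)] $\mu$ vanishes on all Beurling--Carleson sets.
\item[(ii)] $\mu=\nu_1+\nu_2$ for mutually singular positive measures such that $S_{\nu_1}$ and $S_{\nu_2}$ are cyclic in $\ell^p_A$ for every $2<p\le\infty$.
\item[(iii)] For each $\varepsilon>0$ there is a positive measure $\nu\le\mu$, with the same null sets as $\mu$ and with $\norm{\mu-\nu}<\varepsilon$, such that $S_\nu$ is cyclic in $\ell^p_A$ for every $2<p\le\infty$.
\end{enumerate}
The equivalence persists if ``every'' is replaced by ``some'' in \textup{(ii)} and \textup{(iii)}.
\end{thm}

The next theorem shows that one factor is not enough in (ii), however good the modulus of continuity of $\mu$ may be.

\begin{thm}\label{thm:threshold}
Let $2<p_0\le\infty$, and let $\omega:(0,1]\to[1,\infty)$ be non-increasing and unbounded. There is a singular measure $\mu\ne0$ satisfying
\begin{equation}\label{modulus}
\mu(I)\le C\,m(I)\,\omega(m(I))\qquad\text{for all arcs }I\subset\T,
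\end{equation}
such that $S_\mu$ has the permanence property in $\ell^p_A$ for $2<p\le p_0$, and is cyclic in $\ell^p_A$ for $p_0<p\le\infty$.
\end{thm}

Together, the two theorems rule out every description by exceptional sets.

\begin{cor}\label{cor:noKR}
There is a singular measure $\mu$, vanishing on all Beurling--Carleson sets, such that $S_\mu$ is not cyclic in any $\ell^p_A$, $2<p\le\infty$, and yet:
\begin{enumerate}
\item[(i)] $S_\mu$ is a product of two inner functions that are cyclic in all of these spaces;
\item[(ii)] $S_\nu$ is cyclic in all of these spaces for some $\nu$ with the same null sets as $\mu$.
\end{enumerate}
In particular, for no $p>2$ is there a family of Borel sets such that a singular inner function is cyclic in $\ell^p_A$ exactly when its measure vanishes on every set in the family.
\end{cor}

This may be compared with the theorem of Lev and Olevskii \cite{LO} that cyclic vectors in $\ell^p(\Z)$, $1<p<2$, are not determined by the zero sets of their Fourier transforms. In spite of Corollary~\ref{cor:noKR}, the classical picture is restored once a small open set, independent of $\mu$ and $p$, is removed from the circle.

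\begin{thm}\label{thm:F}
For each $\varepsilon>0$ there is a compact set $F\subset\T$ with $m(F)>1-\varepsilon$ such that
\[
[S_\mu]_p=[S_{\mu_P}]_p\qquad\text{and}\qquad[S_\mu]_p\cap H^2=S_{\mu_P}H^2
\]
for all singular measures $\mu$ supported on $F$ and all $2<p\le\infty$. In particular, such an $S_\mu$ is cyclic in $\ell^p_A$ if and only if $\mu$ vanishes on Beurling--Carleson sets.
\end{thm}

\subsection{Application to model spaces}
Aleksandrov \cite{Ale} proved that continuous functions are dense in every model space. Through \eqref{dual1} and \eqref{dual2}, our results concern the same question for absolutely convergent Taylor series.

\begin{cor}\label{cor:model}
There are coprime singular inner functions $\Theta_1,\Theta_2$ such that $\ell^1_A\cap K_{\Theta_1\Theta_2}$ is dense in $K_{\Theta_1\Theta_2}\neq\{0\}$, while $\ell^q_A\cap K_{\Theta_j}=\{0\}$ for $j=1,2$ and all $1\le q<2$. On the other hand, if $\mu$ is supported on the set $F$ of Theorem~\ref{thm:F}, then the closure of $\ell^q_A\cap K_{S_\mu}$ is $K_{S_{\mu_P}}$ for all $1\le q<2$.
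\end{cor}

\subsection{Methods and arrangement of the paper}
Our starting point is the main idea of \cite{Lim}: the Roberts decomposition, and the telescoping product that accompanies it, can be run with an arbitrarily slow majorant. The argument does not apply directly in $\ell^p_A$, where the monomials have norm one and bounded functions need not be multipliers. In Section~2 we therefore restate it as a uniqueness theorem for functions in $K_{S_\mu}$ whose Taylor series have small tails. The proof of that theorem is the one of Roberts and Limani in dual form; see also \cite{IN} for grids adapted to a gauge.

Section~3 supplies the small tails. If $\mu$ has little mass on a suitable random set, then membership in $K_{S_\mu}\cap\ell^q_A$ forces a rate of decay. The test functions used there are of the kind found in the constructions of sets of uniqueness for $\ell^q$ by Katznelson \cite{Kat} and Newman \cite{New}.

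Section~4 contains the non-cyclic examples. They are built from Hardy martingales \cite{Gar} and moved to the circle by lacunary substitutions. That such substitutions can defeat entropy conditions in $\ell^1_A$ is familiar from the study of boundary zero sets, which goes back to Carleson \cite{Car}. The main results are proved in Section~5.

\section{Functions with small tails in model spaces}

Throughout the paper we put
\[
N_k=2^{8^k}\quad(k\ge1),\qquad T_Nf=\sum_{n\ge N}\widehat f(n)z^n,\qquad E^\delta=\{\zeta\in\T:\dist(\zeta,E)<\delta\},
\]
and $\Dy_N$ denotes a partition of $\T$ into $N$ half-open arcs of equal length. A \emph{gauge} is a sequence $b=(b_k)_{k\ge1}$ of positive numbers with $b_{k+1}\ge2b_k$. A closed set $E$ has \emph{finite $b$-entropy} if
\[
\sum_kb_k\,m(E^{1/N_k})<\infty .
\]
The number $b_k$ plays the part of $\log(1/w(1/N_k))$ in \cite{Lim}. The aim of this section is the following result.

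\begin{thm}\label{thm:tails}
Let $b$ be a gauge, let $\mu$ be a singular measure vanishing on all sets of finite $b$-entropy, and let $\Theta$ be inner. If $f\in K_{\Theta S_\mu}$ and
\begin{equation}\label{tails}
\norm{T_{N_k}f}_2=O(e^{-\gamma b_k}),\qquad k\to\infty,
\end{equation}
for some $\gamma>0$, then $f\in K_\Theta$. In particular, $f=0$ when $\Theta=1$.
\end{thm}

\subsection{Gauges adapted to a measure}
A set of finite entropy for the gauge $b_k=8^k$ is a Beurling--Carleson set. Indeed, such a set $E$ has length zero, and outside $E$
\[
\log\frac1{\dist(\cdot,E)}\le\log N_1+\sum_k(\log N_{k+1})\,\mathbf 1_{E^{1/N_k}} .
\]
In order to treat all $p>2$ at once, we need a slightly slower gauge.

\begin{lemma}\label{lem:gauge}
If $\mu$ vanishes on Beurling--Carleson sets, then it vanishes on all sets of finite $b$-entropy for some gauge of integers satisfying
\[
b_k\le8^k,\qquad 4b_k\le b_{k+1}\le8b_k,\qquad b_k/8^k\to0 .
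\]
\end{lemma}

\begin{proof}
We claim that for all integers $j\ge0$ and $a\ge1$ there is an integer $a'>a$ such that, for closed sets $E$,
\[
\sum_{a\le k<a'}8^km(E^{1/N_k})\le2^j\quad\Longrightarrow\quad\mu(E)\le2^{-j}.
\]
If not, choose a set $E_n$ violating this for each $a'=n$, and pass to a subsequence converging to a closed set $E$ in the Hausdorff metric. Every neighbourhood of $E$ eventually contains $E_n$, so $\mu(E)\ge2^{-j}$. By Fatou's lemma, $\sum_{k\ge a}8^km(E^{1/N_k})\le2^j$. Thus $E$ is a Beurling--Carleson set, a contradiction.

Put $a_0=1$, let $a_{j+1}$ be the number $a'$ corresponding to $j$ and $a_j$, and set $b_k=2^{-j}8^k$ for $a_j\le k<a_{j+1}$. These are integers, since $a_j>j$, and they have the three stated properties. If $E$ has finite $b$-entropy, then the block $a_j\le k<a_{j+1}$ contributes at most $1$ to the entropy for all large $j$. Hence $\mu(E)\le2^{-j}$ for all large $j$.
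\end{proof}

\subsection{The Roberts decomposition}

\begin{prop}\label{prop:roberts}
Suppose that $\mu$ vanishes on all sets of finite $b$-entropy. For any $c>0$ and $k_0\ge1$ there are positive measures $\mu_k$ with
\[
\mu=\sum_{k\ge k_0}\mu_k,\qquad\mu_k(I)\le c\,b_k\,m(I)\quad\text{for }I\in\Dy_{N_k}.
\]
\end{prop}

\begin{proof}
Suppose that $\mu_j$ has been defined for $k_0\le j<k$, and let $\eta_k=\mu-\sum_{k_0\le j<k}\mu_j$. Call $I\in\Dy_{N_k}$ heavy if $\eta_k(I)>c\,b_km(I)$. On a heavy arc, let $\mu_k$ be the multiple of $\eta_k$ with mass $c\,b_km(I)$. On the other arcs, let $\mu_k=\eta_k$. Then $\eta_{k+1}$ is carried by the union $H_k$ of the heavy arcs, so the decreasing limit $\eta$ of the $\eta_k$ is carried by $E=\bigcap_k\overline{H_k}$. Since
\[
\sum_{k\ge k_0}b_k\,m(E^{1/N_k})\le3\sum_{k\ge k_0}b_k\,m(H_k)=\frac3c\sum_{k\ge k_0}\mu_k(H_k)\le\frac{3\norm\mu}{c},
\]
we have $\mu(E)=0$, and therefore $\eta=0$.
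\end{proof}

\subsection{Approximate inverses}
The next lemma takes the place of the Corona Theorem in \cite{Rob,Lim}.

\begin{lemma}\label{lem:inverse}
Let $\nu$ be a singular measure with $\nu(I)\le a\,m(I)$ for all $I\in\Dy_N$. There is a polynomial $h$ such that $1-hS_\nu\in z^NH^\infty$ and $\norm h_\infty\le C_0e^{7a}$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $r=e^{-1/N}$ and $|z|=r$. The Poisson kernel $P_z$ has mean one and total variation at most $2(1+r)/(1-r)\le6N$. Hence
\[
-\log|S_\nu(z)|\le\frac aN\sum_{I\in\Dy_N}\sup_IP_z\le\frac aN(N+6N)=7a .
\]
Write $1/S_\nu=\sum a_nz^n$. Fix $\beta\in C_c^\infty(\mathbb R)$ with $\beta(x)=e^x$ on $[0,1]$, and put $h=\sum_n\beta(n/N)r^na_nz^n$. The first $N$ coefficients of $h$ and $1/S_\nu$ agree, which gives the first assertion. On $\T$, the function $h$ is the convolution of $1/S_\nu(r\,\cdot)$ with $\sum_{n\in\Z}\beta(n/N)z^n$. By Poisson summation, this kernel has $L^1$ norm at most $C_0:=\norm{\widehat\beta}_{L^1(\mathbb R)}$.
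\end{proof}

\subsection{The telescoping product}
We shall twice use the estimate
\begin{equation}\label{smallmass}
\norm{1-S_\nu}_2^2=2-2e^{-\norm\nu}\le2\norm\nu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Let $c=\gamma/32$, and take $k_0$ so large that $1+C_0e^{7cb_k}\le e^{8cb_k}$ for $k\ge k_0$. Decompose $\mu$ by Proposition~\ref{prop:roberts}. Let $h_k$ be given by Lemma~\ref{lem:inverse} for $\mu_k$ and $N_k$, and put $u_k=h_kS_{\mu_k}$. Then
\[
1=\prod_{k=k_0}^nu_k+\sum_{k=k_0}^n(1-u_k)\prod_{j=k_0}^{k-1}u_j .
\]
The $k$th term of the sum lies in $z^{N_k}H^\infty$. It is bounded by $e^{16cb_k}=e^{\gamma b_k/2}$, because $\sum_{j\le k}b_j\le2b_k$.

Let $W_n$ be the singular inner function of $\sum_{k>n}\mu_k$, and let $l\ge0$. Multiply the identity by $z^l\Theta W_n$ and take the inner product with $f$. The first term on the right then lies in $\Theta S_\mu H^2$ and contributes nothing, so \eqref{tails} gives
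\[
|\langle z^l\Theta W_n,f\rangle|\le\sum_{k\ge k_0}e^{\gamma b_k/2}\norm{T_{N_k}f}_2\le C\sum_{k\ge k_0}e^{-\gamma b_k/2}.
\]
By \eqref{smallmass}, $W_n\to1$ in $H^2$. Letting first $n$ and then $k_0$ tend to infinity, we obtain $\langle z^l\Theta,f\rangle=0$.
\end{proof}

\section{Measures with random holes}

A general element of $\ell^q_A$ has no rate of decay. In this section we show that it acquires one if it belongs to $K_{S_\nu}$ and $\nu$ nearly avoids a suitable union of short arcs.

\begin{thm}\label{thm:holes}
For all integers $N\ge8$ and $1\le L\le N$ there is a set $U=U(N,L)$, a union of $L$ open arcs of length $4/N$, with the following property. If $\nu$ is a singular measure, $2<p\le\infty$, and $f\in K_{S_\nu}$ satisfies $\norm f_{\ell^q}\le1$, then
\begin{equation}\label{holes}
\norm{T_{N^4}f}_2\le C\left(N^{1/p}\sqrt{\frac{\log N}{L}}+\frac NL\sqrt{\nu(U)}+\frac{1+\norm\nu}{N}\right)^{1-q/2},
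\end{equation}
where $C$ is absolute. Every rotation of $U$ has the same property.
\end{thm}

\subsection{Test functions with small Fourier coefficients}

\begin{lemma}\label{lem:psi}
For $N$ and $L$ as above, there are a union $U$ of $L$ open arcs of length $4/N$ and a function $\psi\in C^\infty(\T)$ such that, with an absolute constant $C$,
\begin{enumerate}
\item[(a)] $(\supp\psi)^{1/N}\subset U$;
\item[(b)] $\norm\psi_\infty\le CN/L$ and $\norm{\psi'}_\infty\le CN^2/L$;
\item[(c)] $\norm{1-\psi}_{\ell^p}\le CN^{1/p}\sqrt{(\log N)/L}$ for $2\le p\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\T$ with $\mathbb R/\Z$, and fix $\kappa\in C_c^\infty(-1,1)$ with integral one. Choose $x_1,\dots,x_L$ independently, with $x_j$ uniformly distributed in $[(j-1)/L,j/L)$, and set
\[
\psi(x)=\frac NL\sum_{j=1}^L\kappa\big(N(x-x_j)\big),\qquad U=\bigcup_{j=1}^L\Big(x_j-\frac2N,\;x_j+\frac2N\Big).
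\]
Property (a) is clear, and (b) holds because at most three terms of the sum are non-zero at any point. Moreover, $\widehat\psi(0)=1$ and
\[
\widehat\psi(n)=\widehat\kappa(n/N)\,Z_n,\qquad Z_n=\frac1L\sum_je^{-2\pi inx_j}.
\]
For $n\ne0$ the variable $Z_n$ has mean $\int_0^1e^{-2\pi inx}dx=0$. Hoeffding's inequality, applied to its real and imaginary parts, gives $\mathbb P(|Z_n|>s)\le4e^{-Ls^2/4}$. Since $\sum_{n\ne0}4(2+|n|)^{-4}<1$, the points can be chosen so that $|Z_n|^2\le16\log(2+|n|)/L$ for all $n\ne0$. The rapid decay of $\widehat\kappa$ then yields
\[
|\widehat\psi(n)|\le C\sqrt{\frac{\log N}{L}}\,\Big(1+\frac{|n|}{N}\Big)^{-1},\qquad n\ne0,
\]
and (c) follows.
\end{proof}

\subsection{Decay of Taylor coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Take $U$ and $\psi$ from Lemma~\ref{lem:psi}, whose conclusions are preserved by rotations. For $n\ge N^4$, write
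\[
\widehat f(n)=\int_\T f\,(1-\psi)\,\bar z^n\,dm+\int_\T(f\overline{S_\nu})\,(\psi S_\nu)\,\bar z^n\,dm .
\]
By H\"older's inequality for sequences, the first integral has modulus at most $\norm{1-\psi}_{\ell^p}$. Since $f\in K_{S_\nu}$, the function $f\overline{S_\nu}$ has only negative frequencies, and its $L^2$ norm is at most $1$. Hence the second integral has modulus at most $\norm{T_n(\psi S_\nu)}_2$.

Let $S$ be the singular inner function of $\nu|_{\T\setminus U}$. By (b) and \eqref{smallmass},
\[
\norm{\psi S_\nu-\psi S}_2\le C\frac NL\sqrt{\nu(U)} .
\]
The function $S$ is analytic and unimodular on $U$, and by (a) we have $|S'|\le CN^2\norm\nu$ on $\supp\psi$. Thus $\norm{(\psi S)'}_\infty\le C(1+\norm\nu)N^3$, and consequently $\norm{T_n(\psi S)}_2\le C(1+\norm\nu)/N$.

We have shown that $\delta:=\sup_{n\ge N^4}|\widehat f(n)|$ is at most a constant times the bracket in \eqref{holes}. Finally, $\norm{T_{N^4}f}_2^2\le\delta^{2-q}\norm f_{\ell^q}^q\le\delta^{2-q}$.
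\end{proof}

\section{Proper shift invariant subspaces in $\ell^p_A$}

This section contains the construction behind Theorem~\ref{thm:threshold}.

\begin{thm}\label{thm:construction}
Let $p_0$ and $\omega$ be as in Theorem~\ref{thm:threshold}, and let $q_0$ be the conjugate exponent of $p_0$. There are a singular measure $\mu\ne0$ satisfying \eqref{modulus} and an outer function $g\in H^\infty$ such that
\[
\norm{\bar g\,S_\mu}_{\ell^{q_0}}<\infty .
\]
If $p_0<\infty$, then in addition $\mu(U(M,L))=0$ for arbitrarily large $M$, where $L=\lfloor M^{2/p_0}/\log M\rfloor$.
\end{thm}

For a smooth real function $u$ on $\T$ we write $H[u]$ for $H[u\,dm]$. Its boundary values are $u+i\widetilde u$, where $\widetilde u$ is the conjugate function.

\subsection{A model in several variables}
Let $J$ be a closed arc of length $1/8$, and let $J'$ be its middle half. We fix the following smooth real functions on $\T$:
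\begin{itemize}
\item a function $\phi\ge0$ with mean one, supported in $J'$;
\item a function $\xi$ with mean zero, such that $-1\le\xi\le3$ and $\xi=3$ on $J$;
\item for $k\ge1$, functions $0\le\chi_k\le1$ supported in $J$, such that $\chi_k=1$ on $J'\cup\supp\chi_{k+1}$ and $\norm{\chi_k'}_\infty\le C2^k$.
\end{itemize}
Put $\Phi=H[\phi-1]$ and $\Xi=H[\xi]$. For $w=(w_1,w_2,\dots)$ with $w_r\in\T$, define
\[
R_k=\prod_{r\le k}\phi(w_r),\qquad X_k=\prod_{r<k}\chi_k(w_r),\qquad\lambda_k=6+\sum_{r\le k}2^rX_r\,\xi(w_r),
\]
so that $R_0=X_1=1$ and $\lambda_0=6$. The products $R_k$ will produce the measure, and $e^{-\lambda_k}$ the modulus of the outer function.

Note that $\supp R_{k-1}\subset\supp X_k$. On $\supp X_k$ we have $X_r=1$ and $\xi(w_r)=3$ for all $r<k$. Therefore
\begin{equation}\label{lambda}
\lambda_{k-1}=3\cdot2^k\quad\text{and}\quad\lambda_k\ge2^{k+1}\qquad\text{on }\supp X_k .
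\end{equation}
Elsewhere $\lambda_k=\lambda_{k-1}$, so all the $\lambda_k$ are positive. For $0\le j\le k$ and $0\le t\le1$, set
\[
E_{j,k}(t,w)=t\Big(R_j+\sum_{j<r\le k}R_{r-1}\Phi(w_r)\Big)+6+\sum_{r\le k}2^rX_r\,\overline{\Xi(w_r)} .
\]
The real part of $E_{j,k}$ is $tR_k+\lambda_k$. For a smooth function $Q(t,w)=\sum_{\alpha\in\Z^k}c_\alpha(t)w^\alpha$, we let
\[
\norm Q_*=\sum_\alpha\norm{c_\alpha}_{C^1[0,1]} .
\]
This norm does not change when $Q$ is regarded as a function of more variables.

\begin{lemma}\label{lem:model}
For each $j\ge0$ we have $B_j:=\sup_{k\ge j}\norm{e^{-E_{j,k}}}_*<\infty$.
\end{lemma}

\begin{proof}
For $A\subset\{1,\dots,k\}$, let $\partial_A$ denote one differentiation in $\arg w_r$ for each $r\in A$. We use the embedding $W^{2,2}[0,1]\subset C^1[0,1]$, the Cauchy--Schwarz inequality with the weights $\prod_r(1+\alpha_r^2)$, and Parseval's identity. These give
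\begin{equation}\label{mixed}
\norm Q_*\le C^k\max_{a\le2,\ A}\norm{\partial_t^a\partial_AQ}_\infty
\end{equation}
for smooth $Q$ on $[0,1]\times\T^k$, $k\ge1$.

Let $k>j$ and $Q=e^{-E_{j,k}}-e^{-E_{j,k-1}}$. This function vanishes for $w\notin\supp X_k$. On $\supp X_k$, both exponentials have modulus at most $\exp(-2^{k+1})$, by \eqref{lambda}. Each term of $E_{j,k}$ and $E_{j,k-1}$ is, apart from a factor $t$ or $2^r$, a product of at most $k$ functions of separate variables, each with $C^1$ norm at most $C2^k$. Hence all derivatives $\partial_t^a\partial_A$ of the exponents are bounded by $e^{Ck^2}$. By the chain rule, such a derivative of either exponential equals that exponential times a sum of at most $(k+2)^{k+2}$ products of at most $k+2$ derivatives of the exponent. Now \eqref{mixed} yields
\[
\norm{e^{-E_{j,k}}-e^{-E_{j,k-1}}}_*\le\exp(Ck^3-2^{k+1}),
\]
which is summable in $k$. Since $\norm{e^{-E_{j,j}}}_*<\infty$, the lemma follows.
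\end{proof}

\subsection{Passing to the circle}
Given positive integers $n_1,n_2,\dots$, we substitute $w_r=z^{n_r}$, and from now on regard $R_k$, $X_k$ and $\lambda_k$ as functions of $z\in\T$. The first lemma says that this substitution almost commutes with $H$.

\begin{lemma}\label{lem:transfer}
If $u,v\in C^\infty(\T)$ are real and $v$ has mean zero, then
\[
\big\lVert H[u\cdot v(z^n)]-u\cdot H[v](z^n)\big\rVert_{\ell^1}\to0,\qquad n\to\infty .
\]
\end{lemma}

\begin{proof}
The operator $H$ is the Fourier multiplier $1+\operatorname{sgn}$. For $l\ne0$ and $|r|<n$, the integers $r+ln$ and $l$ have the same sign. Hence the norm is at most $2\norm v_{\ell^1}\sum_{|r|\ge n}|\widehat u(r)|$.
\end{proof}

The second lemma measures the effect of making holes. For a smooth function $\rho:\T\to[0,1]$ and $0\le j\le k$, put
\[
V_{j,k}[\rho](z)=\exp\Big(-E_{j,k}\big(\rho(z),z^{n_1},\dots,z^{n_k}\big)-i\,\widetilde{\rho R_j}(z)\Big),
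\]
and let $s=1/q_0-1/2=1/2-1/p_0$.

\begin{lemma}\label{lem:V}
Fix $j$, the integers $n_1,\dots,n_j$, and $\rho$. There is a constant $\Gamma\ge1$ such that for all $k\ge j$, all choices of $n_{j+1},\dots,n_k$, and all smooth $\sigma:\T\to[0,1]$,
\[
\norm{V_{j,k}[\rho]}_{\ell^1}\le\Gamma,\qquad
\big\lVert V_{j,k}[(1-\sigma)\rho]-V_{j,k}[\rho]\big\rVert_{\ell^{q_0}}\le\Gamma\,\norm\sigma_2^{1-s}\big(1+\norm{\sigma'}_2\big)^s .
\]
\end{lemma}

\begin{proof}
Expand $e^{-E_{j,k}}=\sum_\alpha c_\alpha(t)w^\alpha$. After the substitution each $w^\alpha$ is a power of $z$, and multiplication by it preserves all coefficient norms. By Lemma~\ref{lem:model}, it therefore suffices to prove the two estimates for
\[
v[\rho]=c(\rho)\exp(-i\,\widetilde{\rho R_j}),
\]
uniformly over $\norm c_{C^1[0,1]}\le1$. Carlson's inequality $\norm u_{\ell^1}^2\le C\norm u_2(\norm u_2+\norm{u'}_2)$ gives the first estimate. Combined with H\"older's inequality, it also gives
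\[
\norm u_{\ell^{q_0}}\le C\norm u_2^{1-s}\big(\norm u_2+\norm{u'}_2\big)^s .
\]
Apply this to $u=v[(1-\sigma)\rho]-v[\rho]$. Conjugation is a contraction on $L^2$ and commutes with differentiation, so $\norm u_2\le C\norm\sigma_2$ and $\norm{u'}_2\le C(1+\norm{\sigma'}_2)$. Here $C$ depends only on the $C^1$ norms of $\rho$ and $R_j$.
\end{proof}

\subsection{Construction of the measure}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $D=\norm\phi_\infty$. Choose $1=\delta_0>\delta_1>\cdots$, tending to zero, with $\omega(\delta_k)\ge D^k$.

\step{1}{The inductive choices}
We choose integers $n_k$, constants $\Gamma_k\ge1$ and smooth functions $\rho_k:\T\to[0,1]$, starting from $\Gamma_0=1$ and $\rho_0=1$. At stage $k\ge1$, put $\tau_k=2^{-k}/\max_{j<k}\Gamma_j$ and take $n_k$ so large that
\begin{gather}
\big\lVert H[\rho_j(R_k-R_{k-1})]-\rho_jR_{k-1}\Phi(z^{n_k})\big\rVert_{\ell^1}\le\tau_k\qquad(0\le j<k),\label{c1}\\
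\big\lVert H[\lambda_k-\lambda_{k-1}]-2^kX_k\,\Xi(z^{n_k})\big\rVert_{\ell^1}\le\tau_k,\label{c2}\\
\sup_{I\text{ arc}}\Big|\int_I(R_k-R_{k-1})\,dm\Big|\le2^{-k}\delta_k,\qquad\Big|\int_\T\rho_{k-1}(R_k-R_{k-1})\,dm\Big|\le4^{-k},\label{c3}\\
m(Y_k)\le4^{-k},\qquad\text{where }Y_k=\{z:z^{n_r}\in J\text{ for all }r\le k\}.\label{c4}
\end{gather}
Conditions \eqref{c1} and \eqref{c2} can be met by Lemma~\ref{lem:transfer}. The quantities in \eqref{c3} are $O(1/n_k)$ by integration by parts, since $\phi-1$ has mean zero. Condition \eqref{c4} can be met because $m(Y_k)\to m(Y_{k-1})/8$ as $n_k\to\infty$.

Next, let $\Gamma_k$ be the constant of Lemma~\ref{lem:V} for $j=k$ and $\rho=\rho_{k-1}$. We put $\rho_k=(1-\sigma_k)\rho_{k-1}$, where the smooth function $\sigma_k:\T\to[0,1]$ satisfies
\begin{equation}\label{c5}
\Gamma_k\norm{\sigma_k}_2^{1-s}\big(1+\norm{\sigma_k'}_2\big)^s\le2^{-k},\qquad\int_\T\sigma_kR_k\,dm\le4^{-k}.
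\end{equation}
If $p_0=\infty$, take $\sigma_k=0$. Otherwise let $M$ be large and $L=\lfloor M^{2/p_0}/\log M\rfloor$. By mollification we obtain $\sigma_k$ which equals $1$ on $U(M,L)$, is supported on a set of length at most $8L/M$, and satisfies $|\sigma_k'|\le CM$. Then
\[
\norm{\sigma_k}_2^{1-s}\big(1+\norm{\sigma_k'}_2\big)^s\le C(L/M)^{(1-s)/2}(LM)^{s/2}=CL^{1/2}M^{-1/p_0}\le\frac C{\sqrt{\log M}} .
\]
So \eqref{c5} holds for a sufficiently large $M=M_k\ge k$.

\step{2}{The measure and the outer function}
If $I$ is an arc with $\delta_{j+1}<m(I)\le\delta_j$, and $k>j$, then \eqref{c3} gives
\[
\int_IR_k\,dm\le D^{j+1}m(I)+\delta_{j+1}\le(D+1)\,m(I)\,\omega(m(I)).
\]
Thus a subsequence of the measures $\rho_kR_k\,dm$ converges weak-star to a measure $\mu$ satisfying \eqref{modulus}. By \eqref{c3} and \eqref{c5}, $\norm\mu\ge1-2\sum_{k\ge1}4^{-k}=1/3$. The measure $\mu$ is supported on each of the closed sets $Y_k$, so it is singular by \eqref{c4}. If $p_0<\infty$, then $\rho_k$ and all later $\rho_r$ vanish on the open set $U(M,L)$ chosen at stage $k$, and hence so does $\mu$.

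Since $X_k$ is supported on $Y_{k-1}$, we have $\norm{\lambda_k-\lambda_{k-1}}_1\le3\cdot2^k4^{1-k}$. So $\lambda_k$ converges in $L^1$ to some $\lambda\ge0$, and $g=e^{-H[\lambda\,dm]}$ is a bounded outer function. Kolmogorov's weak-type inequality and bounded convergence show that $g_k:=e^{-H[\lambda_k]}$ tends to $g$ in $L^2$.

\step{3}{The coefficient estimate}
For $0\le j\le k$, put $G_{j,k}=\bar g_k\,e^{-H[\rho_jR_k]}$. For any smooth real $\rho$,
\[
H[\rho R_k]=\rho R_j+i\,\widetilde{\rho R_j}+\sum_{j<r\le k}H[\rho(R_r-R_{r-1})].
\]
We use this with $\rho=\rho_j$ and with $\rho=\rho_{j-1}$. In view of \eqref{c1} and \eqref{c2}, we obtain for $1\le j\le k$
\[
G_{j,k}=e^{d}e^{a}\,V_{j,k}[\rho_j],\qquad G_{j-1,k}=e^{d}e^{a'}\,V_{j,k}[\rho_{j-1}],
\]
with error functions satisfying
\[
\norm d_{\ell^1}\le1,\qquad\norm a_{\ell^1},\ \norm{a'}_{\ell^1}\le\sum_{r>j}\tau_r\le2^{-j}/\Gamma_j .
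\]
Recall that $\norm{uv}_{\ell^q}\le\norm u_{\ell^1}\norm v_{\ell^q}$ for $q\ge1$. Hence Lemma~\ref{lem:V} and \eqref{c5} give
\[
\norm{G_{j,k}-G_{j-1,k}}_{\ell^{q_0}}\le C\big\lVert V_{j,k}[\rho_j]-V_{j,k}[\rho_{j-1}]\big\rVert_{\ell^{q_0}}+C\,\Gamma_j\norm{e^a-e^{a'}}_{\ell^1}\le C2^{-j},
\]
with $C$ absolute. In the same way, $\norm{G_{0,k}}_{\ell^1}\le e^2B_0$. Summing over $j$, we find that $\sup_k\norm{G_{k,k}}_{\ell^{q_0}}<\infty$.

Along the subsequence from Step 2, the functions $e^{-H[\rho_kR_k]}$ are bounded by one and converge to $S_\mu$ pointwise in $\D$, hence weakly in $L^2$. Since $g_k\to g$ in $L^2$, the Fourier coefficients of $G_{k,k}$ converge to those of $\bar gS_\mu$. Fatou's lemma completes the proof.
\end{proof}

\section{Proof of main results}

\subsection{The Korenblum--Roberts theorem on a large set}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $U_k=U(N_k,2^{-k}N_k)$ and $F=\T\setminus\bigcup_{k\ge k_0}U_k$. Since $m(U_k)\le4\cdot2^{-k}$, we have $m(F)>1-\varepsilon$ when $k_0$ is large.

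Suppose that $\mu$ is supported on $F$ and that $f\in K_{S_\mu}\cap\ell^q_A$. Since $\mu(U_k)=0$, $p>2$ and $N_k^4\le N_{k+1}$, Theorem~\ref{thm:holes} gives $\norm{T_{N_{k+1}}f}_2=O(N_k^{-c})$ for some $c>0$. This is \eqref{tails} for the gauge $b_k=8^k$. Theorem~\ref{thm:tails}, applied to the measure $\mu_C$ and to $\Theta=S_{\mu_P}$, shows that $f\in K_{S_{\mu_P}}$. Hence
\begin{equation}\label{annih}
K_{S_\mu}\cap\ell^q_A=K_{S_{\mu_P}}\cap\ell^q_A .
\end{equation}
The subspaces $[S_\mu]_p$ and $[S_{\mu_P}]_p$ thus have the same annihilator, so they coincide. The second identity follows from Theorem~A and \eqref{dual2}.
\end{proof}

\subsection{Products of cyclic inner functions}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
If a singular measure $\nu$ charges a Beurling--Carleson set, then $K_{S_\nu}\supset K_{S_{\nu_P}}$ contains a non-zero function in $\ell^1_A$, by Theorem~A. So $S_\nu$ is not cyclic for any $p$. Therefore each of (ii) and (iii), even for a single $p$, implies (i). Now assume (i).

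\step{1}{Holes adapted to $\mu$}
Let $b$ be the gauge from Lemma~\ref{lem:gauge}. Averaging over rotations, we find a rotation $U_k$ of $U(N_k,2^{-b_k}N_k)$ such that
\begin{equation}\label{muU}
\mu(U_k)\le\norm\mu\,m(U_k)\le4\norm\mu\,2^{-b_k}.
\end{equation}

\step{2}{A sufficient condition}
We claim that $S_\nu$ is cyclic in every $\ell^p_A$, $2<p\le\infty$, provided that $0\le\nu\le\mu$ and
\begin{equation}\label{leak}
\nu(U_k)=O(2^{-4b_k})\qquad\text{as $k\to\infty$ through the integers of one parity.}
\end{equation}
Let $f\in K_{S_\nu}$ with $\norm f_{\ell^q}\le1$. For $k$ of the given parity, the bracket in \eqref{holes} is at most a constant times
\[
N_k^{1/p-1/2}\,2^{b_k/2}\sqrt{\log N_k}+2^{-b_k}+N_k^{-1}.
\]
Because $b_k=o(\log N_k)$, this is $O(2^{-b_k})$ for every $p>2$. Hence both $\norm{T_{N_{k+1}}f}_2$ and $\norm{T_{N_{k+2}}f}_2$ are $O(2^{-(1-q/2)b_k})$. As $b_{k+2}\le64b_k$, condition \eqref{tails} holds along all integers. The measure $\nu$ vanishes on sets of finite $b$-entropy, so $f=0$ by Theorem~\ref{thm:tails}. The claim follows from \eqref{dual1}.

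\step{3}{Sorting points by their last hole}
Given $\varepsilon>0$, choose $k_0\ge1$ with $\sum_{k\ge k_0}\mu(U_k)<\varepsilon$. By \eqref{muU}, $\mu$-almost every $\zeta$ belongs to only finitely many $U_k$. Let $k(\zeta)$ be the largest $k\ge k_0$ with $\zeta\in U_k$, and let $k(\zeta)=0$ if there is none.

Let $\nu_1$ and $\nu_2$ be the restrictions of $\mu$ to the sets where $k(\zeta)$ is even and odd, respectively. If $k\ge k_0$ is odd, then $\nu_1$-almost every point of $U_k$ lies in some later $U_j$. So \eqref{muU} gives
\[
\nu_1(U_k)\le\sum_{j>k}\mu(U_j)\le8\norm\mu\,2^{-b_{k+1}}\le8\norm\mu\,2^{-4b_k}.
\]
The same bound holds for $\nu_2(U_k)$ when $k$ is even. Both measures satisfy \eqref{leak}, which proves (ii).

Finally, put $b_0=0$ and $d\nu=2^{-4b_{k(\zeta)}}d\mu$. Then $\nu\le\mu$, the two measures have the same null sets, and $\norm{\mu-\nu}<\varepsilon$. Moreover, $\nu(U_k)\le2^{-4b_k}\norm\mu$ for $k\ge k_0$. This proves (iii).
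\end{proof}

\subsection{The critical exponent}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Decreasing $\omega$ if necessary, we may assume that $\omega(t)\le\sqrt{\log(e/t)}$. Take $\mu$ and $g$ from Theorem~\ref{thm:construction}.

\step{1}{The permanence property}
For $n\ge1$, let $f_n=T_0(\bar z^n\bar gS_\mu)$ be the analytic part of $\bar z^n\bar gS_\mu$. Then $f_n\in\ell^{q_0}_A$. Also $f_n\in K_{S_\mu}$, because
\[
\langle f_n,S_\mu h\rangle=\int_\T\overline{z^ngh}\,dm=0,\qquad h\in H^2 .
\]
If $u\in K_{S_\mu}$ is orthogonal to every $f_n$, then $gu\overline{S_\mu}$ has no negative frequencies, that is, $gu\in S_\mu H^2$. Since $g$ is outer, $u\in S_\mu H^2$, and so $u=0$. Thus $K_{S_\mu}\cap\ell^{q_0}_A$ is dense in $K_{S_\mu}$, and \eqref{dual2} gives the permanence property for $2<p\le p_0$.

\step{2}{Cyclicity}
Let $p>p_0$ and $f\in K_{S_\mu}\cap\ell^q_A$. For the values of $M$ in Theorem~\ref{thm:construction}, the bracket in \eqref{holes} is $O(M^{1/p-1/p_0}\log M)$. Hence $\norm{T_{M^4}f}_2=O(M^{-c})$ for some $c>0$. By \eqref{modulus}, Lemma~\ref{lem:inverse} applies to $\mu$ with $N=M^4$ and $a=C\sqrt{\log M}$. With the resulting polynomial $h$, and any $l\ge0$,
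\[
|\widehat f(l)|=|\langle z^l(1-hS_\mu),f\rangle|\le\big(1+C_0e^{7a}\big)\norm{T_{M^4}f}_2 .
\]
The right side tends to zero as $M\to\infty$ through these values. So $f=0$, and $S_\mu$ is cyclic by \eqref{dual1}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:noKR} and~\ref{cor:model}]
Take $\mu$ from Theorem~\ref{thm:threshold} with $p_0=\infty$ and $\omega(t)=\sqrt{\log(e/t)}$. If $E$ is a Beurling--Carleson set, then $m(E^{2/N})=O(1/\log N)$ by Chebyshev's inequality. Covering $E$ by arcs of $\Dy_N$, we get
\[
\mu(E)\le C\,m(E^{2/N})\sqrt{\log(eN)}\to0,\qquad N\to\infty .
\]
So Theorem~\ref{thm:factor} applies to $\mu$, and Corollary~\ref{cor:noKR} follows. The first part of Corollary~\ref{cor:model} holds with $\Theta_j=S_{\nu_j}$, by \eqref{dual1} and \eqref{dual2}. The second part follows from \eqref{annih} and Theorem~A.
\end{proof}

\subsection{Concluding remarks}
We have not given a test that decides the cyclicity of every individual $S_\mu$ in $\ell^p_A$. Our results show that such a test cannot be phrased in terms of the null sets of $\mu$, that it must involve $p$, and that no bound of the form \eqref{modulus} with $\omega$ unbounded is sufficient for cyclicity. The two cyclic factors in Corollary~\ref{cor:noKR} are coprime. We do not know whether they can be equal, that is, whether a cyclic singular inner function can have a non-cyclic square.

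\end{document}
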